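\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Perfect matchings and weak bisections\\ in cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
A \emph{$k$-weak bisection} of a cubic graph splits its vertices into
two classes of the same size, each inducing a forest whose trees have
at most $k-2$ vertices. Esperet, Mazzuoccolo and Tarsi proved that a
5-weak bisection always exists. They conjectured that a connected
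cubic graph with a perfect matching even has a 4-weak bisection,
unless it is the Petersen graph. We prove this conjecture, whose
bridgeless case is known as the Ban--Linial Conjecture. We also show
that every cubic graph has a 5-weak bisection in which at most one
tree has three vertices, which is best possible.
\end{abstract}

\section{Weak bisections and how weak they need to be}\label{sec:intro}

This section recalls the problem and its history, and states our
results. Its graphs are finite and simple.

\begin{definition}
A \textbf{bisection} of a cubic graph is a coloring of its vertices
with two colors, each used on half of the vertices. For $k\ge 3$, a
bisection is \textbf{$k$-weak} if each monochromatic component is a
tree with at most $k-2$ vertices.
\end{definition}

The notion comes from nowhere-zero flows. As explained in \cite{emt},
results of Jaeger turn a circular nowhere-zero $r$-flow into a
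$\lfloor r\rfloor$-weak bisection. The main theorem of Esperet,
Mazzuoccolo and Tarsi \cite[Theorem 11]{emt} provides a 5-weak
bisection of every cubic graph, with no assumption on flows or
bridges.

The next step down is a 4-weak bisection, also called a 2-bisection or
an external bisection. The Petersen graph has none, and Ban and Linial
\cite{bl} conjectured that it is the only such graph among the
connected bridgeless cubic graphs. Infinitely many examples with
bridges are constructed in \cite{emt}. None of them has a perfect
matching, which led to the following stronger statement.

\begin{conjecture}[{\cite[Conjecture 9]{emt}}]\label{conj}
Apart from the Petersen graph, every connected cubic graph with a
perfect matching has a 4-weak bisection.
\end{conjecture}

Connectivity is left implicit in \cite{emt}. It is needed, as the
disjoint union of the Petersen graph and $K_4$ shows.

A 4-weak bisection was known to exist in 3-edge-colorable graphs
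\cite{bl}, graphs of circular flow number less than 5 \cite{emt},
bridgeless claw-free graphs \cite{aglm1}, cycle permutation graphs
other than the Petersen graph \cite{aglm2}, treelike snarks \cite{zer}
and several families of Halin snarks \cite{lhll}. The strongest
general result so far relaxes the balance condition: every cubic graph
has a 2-coloring with monochromatic components of at most two
vertices, whose classes differ in size by at most two. After partial
results in \cite{dn,lhlz,thlz}, this was proved by Mamleev and Shapko
\cite{ms} and, independently, by Hao, Luo and M\'a\v{c}ajov\'a
\cite{hlm}. These two papers leave exact bisections open. We settle
Conjecture~\ref{conj}.

\begin{theorem}\label{th:four}
Every connected cubic graph with a perfect matching, other than the
Petersen graph, has a 4-weak bisection.
\end{theorem}

Bridgeless cubic graphs have perfect matchings \cite{pet}, so the
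Ban--Linial Conjecture follows. For the remaining graphs we sharpen
the theorem of \cite{emt} as far as the examples given there allow.

\begin{theorem}\label{th:five}
Every cubic graph has a 5-weak bisection in which at most one
monochromatic component has three vertices.
\end{theorem}

Ando conjectured that every cubic graph has a bisection whose classes
induce isomorphic subgraphs. Das, Pokrovskiy and Sudakov \cite{dps}
proved this for sufficiently large connected graphs. As observed in
\cite{aglm2}, a 4-weak bisection has this property, since its two
classes span equally many edges. The Petersen graph splits into two
5-cycles, so treating each component separately gives:

\begin{corollary}
Ando's conjecture holds for every cubic graph with a perfect matching.
\end{corollary}

Section~\ref{sec:red} disposes of 4-cycles and of most bridges.
Section~\ref{sec:five} shows that, in a counterexample, switching the
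colors on a suitable claw moves the surplus from one color to the
other. That section builds on two ideas from \cite{hlm}: a bound in
terms of marked edges (Claim~\ref{cl:marks}; see also \cite{ms}), and
the comparison of two switches in a smallest coloring that can be
repaired in two essentially different ways. Section~\ref{sec:four}
shows that such a claw is surrounded by others of the same kind, until
the whole graph is determined. No computer search is used.

\section{On short cycles and bridges}\label{sec:red}

For the sake of induction we now allow parallel edges and loops. A
loop adds 2 to the degree, and a vertex that carries a loop is called
a \textbf{leaf}. We use the following conventions for a cubic
multigraph $G$.

\begin{itemize}
\item A \textbf{coloring} $\sigma$ makes each vertex blue or red. Its
\textbf{excess} $m(\sigma)$ is half the number of blue vertices minus
half the number of red ones. This is an integer, and it is $0$
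precisely for bisections. The \textbf{cost} of $\sigma$ is the number
of monochromatic edges that are not loops.

\item We write $\sigma^S$ for the coloring obtained by
\textbf{switching} the color of each vertex of $S$. We omit braces, as
in $\sigma^{u,v}$.

\item The \textbf{monochromatic degree} of a vertex is the number of
monochromatic edges at it, a loop being counted once. A vertex is
\textbf{loose}, \textbf{tight} or \textbf{bad} when this number is
$0$, $1$ or at least $2$, respectively. The \textbf{partner} of a
tight vertex is the other end of its monochromatic edge. A tight leaf
is its own partner.

\item A coloring is \textbf{valid} if it has no bad vertex. It is
\textbf{almost valid} if it has at most one bad vertex and no vertex
of monochromatic degree 3.
\end{itemize}

Switching a vertex of monochromatic degree $0,1,2,3$ changes the cost
by $+3,+1,-1,-3$, respectively. Theorems~\ref{th:four}
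and~\ref{th:five} are the simple-graph cases of the following
statements.

\begin{enumerate}[(A)]
\item \emph{Every connected cubic multigraph with a perfect matching,
other than the Petersen graph, has a valid bisection.}
\item \emph{Every cubic multigraph has an almost valid bisection.}
\end{enumerate}

\begin{lemma}\label{lem:short}
A counterexample to {\rm (A)} or to {\rm (B)} with the fewest vertices
has no cycle of length 2 or 4.
\end{lemma}

\begin{proof}
Let $G$ be such a counterexample. A triple edge and $K_4$ have valid
bisections, so neither is a component of $G$. If $G$ has a cycle of
length 2 or 4, it therefore has an induced subgraph $B$ of one of the
two kinds below. In each case we define a smaller cubic multigraph
$G'$, whose new edges may be loops, and extend any bisection of $G'$
to a bisection of $G$.

\smallskip
(a) \emph{$B$ is a double edge, or $K_4$ minus an edge.} Let $v_1u_1$
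and $v_2u_2$ be the edges leaving $B$, with $v_1,v_2$ in $B$. Replace
$B$ by an edge $e=u_1u_2$. To extend a bisection, give $v_1$ the color
opposite to that of $u_1$. For a double edge, color $v_2$ opposite to
$v_1$. Otherwise, color $v_2$ opposite to $u_2$, and color the two
remaining vertices so that $B$ is balanced.

\smallskip
(b) \emph{$B$ is a 4-cycle $v_1v_2v_3v_4$, with leaving edges
$v_iu_i$.} Replace $B$ by the edges $e=u_1u_2$ and $f=u_3u_4$. If both
are bichromatic, color each $v_i$ opposite to $u_i$. Otherwise assume,
by symmetry, that $e$ is monochromatic, and color $B$ properly with
$v_4$ opposite to $u_4$.

\smallskip
In all cases no vertex of $B$ is bad. Each bichromatic new edge is
replaced by two bichromatic edges, and each monochromatic new edge by
at most one monochromatic edge. So no vertex of $G'$ has its
monochromatic degree increased. This proves the lemma for (B).

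For (A), let $M$ be a perfect matching of $G$. In case (a), $M$
contains both or neither of the edges leaving $B$. In case (b) it
contains none, all, or two consecutive ones, which we label $v_3u_3$
and $v_4u_4$. So $G'$ has a perfect matching. Each component of $G'$
contains a new edge, and by minimality we are done unless some
component, say the one containing $e$, is the Petersen graph.

Label its vertices by the pairs from $\{1,\dots,5\}$, disjoint pairs
being adjacent, with $u_1=\{1,2\}$ and $u_2=\{3,4\}$. For
$k\in\{3,4\}$, color red the vertex $u_1$ and the four pairs
containing $k$, and color the rest blue. This is an almost valid
bisection in which $u_1$ is bad and $e$ is red. Only $u_1$ and $u_2$
are red for both values of $k$.

In case (a) the extension makes $u_1v_1$ bichromatic, so it is valid.
In case (b) we arrange for $u_4$ to be blue, as follows. If $f$ is in
the same component as $e$, we may assume by symmetry that
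$u_4\notin\{u_1,u_2\}$, and we choose $k$ accordingly. If $f$ is in
another component, we give that component a valid bisection or, if it
is the Petersen graph, a bisection as above in which $u_4$ is bad and
$f$ is monochromatic. We then exchange the colors on that component if
necessary. The extension makes both $u_1v_1$ and $u_4v_4$ bichromatic,
so it is valid.
\end{proof}

\begin{lemma}\label{lem:bridge}
In a counterexample to {\rm (A)} with the fewest vertices, every
bridge is incident with a leaf.
\end{lemma}

\begin{proof}
Suppose that neither end of a bridge $u_1u_2$ is a leaf. For $i=1,2$,
keep the side $G_i$ containing $u_i$ and replace the other side by a
leaf. A bridge lies in every perfect matching, so by minimality the
resulting multigraph has a valid bisection. The new leaf and $u_i$
have different colors, so $G_i$ has a surplus of one vertex in the
color of $u_i$. Taking $u_1$ blue and $u_2$ red, we obtain a valid
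bisection of the whole multigraph.
\end{proof}

\section{5-weak bisections}\label{sec:five}

In this section $G$ is any cubic multigraph with no cycle of length 2
or 4 and no valid bisection.

Starting from a coloring $\tau$, switch bad vertices one at a time for
as long as possible. The cost drops at each step, so we reach a valid
coloring. Any coloring reachable in this way is an \textbf{outcome} of
$\tau$. The first claim is essentially \cite[Lemma 3.1]{hlm}.

\begin{claim}\label{cl:marks}
Suppose that $\beta$ blue edges and $\rho$ red edges of $\tau$, none
of them a loop, are marked so that each vertex meets at most one
unmarked monochromatic edge. Then every outcome of $\tau$ has excess
between $m(\tau)-\beta$ and $m(\tau)+\rho$.
\end{claim}

\begin{proof}
A bad blue vertex meets a marked edge. Switching it lowers the excess
by one, destroys at least one marked blue edge, and creates at most
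one monochromatic edge, which is red and which we mark. So $m-\beta$
does not decrease and $m+\rho$ does not increase. Red vertices are
symmetric.
\end{proof}

No outcome has excess $0$. We call a coloring \textbf{positive} if all
its outcomes have positive excess, \textbf{negative} if all have
negative excess, and \textbf{mixed} otherwise. If two colorings differ
at a single vertex, that vertex is bad in one of them, and so they
have a common outcome. Thus they cannot be one positive and the other
negative. Exchanging the colors in a valid coloring reverses its sign,
so mixed colorings exist.

Let $E+2$ be the least cost of a mixed coloring, and call a coloring
\textbf{low} if its cost is at most $E+1$. We have shown:

\begin{observation}\label{obs:low}
Every low coloring is positive or negative. A sequence of single
switches that passes only through low colorings preserves the sign.
\end{observation}

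\begin{definition}
Let $\sigma$ be a valid coloring of cost $E$ and excess $\pm1$. A
\textbf{pivot} of $\sigma$ is a loose vertex $a$ of the minority color
whose three neighbors, the \textbf{arms} of $a$, satisfy the following
conditions. They are tight and pairwise non-adjacent. Moreover, if an
arm $w$ is not a leaf, then the neighbor of $w$ other than $a$ and the
partner of $w$ is loose. This neighbor is said to lie \textbf{beyond}
$w$.
\end{definition}

\begin{claim}\label{cl:saddle}
Let $\tau$ be a mixed coloring of cost $E+2$. Then the bad vertices of
$\tau$ induce a monochromatic path $w_2aw_3$. If $w_1$ is the third
neighbor of $a$, then $a$ is a pivot of $\tau^{a,w_1}$.
\end{claim}

\begin{proof}
For each bad vertex $v$, the coloring $\tau^v$ is low, and we give $v$
its sign. Both signs occur. Let $u$ and $v$ have opposite signs. By
Observation~\ref{obs:low}, $\tau^{u,v}$ is not low. So $v$ is not bad
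in $\tau^u$, and $u$ is not bad in $\tau^v$. Hence $uv$ is a
monochromatic edge, and both its ends have monochromatic degree 2.
Since $G$ has no 4-cycle, the bad vertices induce an edge, a triangle
or a path on three vertices. We may assume that they are blue.

If they induce an edge, mark it. If they induce a triangle, then after
any one of them is switched it suffices to mark at most one red edge.
In both cases Claim~\ref{cl:marks} confines the excess of all outcomes
to $\{m(\tau)-1,m(\tau)\}$, so $\tau$ is not mixed. The bad vertices
therefore induce a path $w_2aw_3$, in which the sign of $a$ is
opposite to that of $w_2$ and $w_3$.

Marking $aw_2$ and $aw_3$ shows that $m(\tau)=1$. Then $m(\tau^a)=0$,
and marking the red edge $aw_1$ shows that $\tau^a$ is positive. So
$\tau^{w_2}$ is negative. Since $\tau^a$ is a bisection, it is not
valid. Its only possible bad vertex is $w_1$, so $w_1$ is red and
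tight in $\tau$. If $w_1$ were adjacent to $w_2$, the colorings
\[
\tau^a,\quad \tau^{a,w_1},\quad \tau^{a,w_1,w_2},\quad
\tau^{w_1,w_2},\quad \tau^{w_2}
\]
would all be low, contrary to Observation~\ref{obs:low}. The same
applies to $w_3$, so $w_1,w_2,w_3$ are pairwise non-adjacent.

Let $R=G-\{a,w_1,w_2,w_3\}$. Each $w_i$ that is not a leaf has a blue
neighbor $x_i$ and a red neighbor $y_i$ in $R$. These vertices are all
distinct, as there is no 4-cycle. While the colors on $R$ are fixed,
the cost is $E$ plus the number of vertices $w_i$ colored like $a$. So
$\sigma^+=\tau^{a,w_1}$ is positive and $\sigma^-=\tau^{w_2,w_3}$ is
negative, and both have cost $E$.

Suppose that some $y_i$ meets a monochromatic edge, possibly a loop,
inside $R$. Let $\{i,j,k\}=\{1,2,3\}$, and starting from $\sigma^+$
switch in turn
\[
y_i,\quad w_i,\quad w_j,\quad a,\quad w_k,\quad y_i .
\]
The first five costs are at most $E+1$, $E$, $E+1$, $E$, $E-1$, and
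the last coloring is $\sigma^-$. This contradicts
Observation~\ref{obs:low}. Symmetrically, no $x_i$ meets a
monochromatic edge inside $R$. The other vertices of $R$ are not bad
in $\tau$, hence not bad in $\sigma^+$. So $\sigma^+$ is valid, it has
excess $1$, and $a$ is a pivot of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:five}]
By Lemma~\ref{lem:short}, the above applies to a smallest
counterexample to (B). Take a coloring with a pivot $a$, and switch
one arm $w$. The result is a bisection. The vertex $w$ now has
monochromatic degree 2. The only other vertices that gain a
monochromatic edge are $a$ and the vertex beyond $w$, and these were
loose. So the bisection is almost valid, a contradiction.
\end{proof}

\section{4-weak bisections}\label{sec:four}

Let $G$ be a counterexample to (A) with the fewest vertices. By
Lemma~\ref{lem:short}, Section~\ref{sec:five} applies to $G$. We reach
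a contradiction through a series of claims about the surroundings of a
pivot.

Let $a$ be a pivot of $\sigma$, with arms $w_1,w_2,w_3$. Switching $a$
and its arms gives a valid coloring of cost $E$ and opposite excess,
of which $a$ is again a pivot. We denote the two colorings by
$\sigma^+$ and $\sigma^-$, according to their excess. Together with
$a$ they form the \textbf{frame} $(\sigma,a)$. Thus in $\sigma^+$ the
pivot is red and the arms are blue, and in $\sigma^-$ it is the other
way round. The following notation refers to a given frame.

\begin{itemize}
\item The two colorings agree on $R=G-\{a,w_1,w_2,w_3\}$. The
bichromatic edges of $R$ form a bipartite graph $H$.

\item If $w_i$ is not a leaf, it has a blue neighbor $x_i$ and a red
neighbor $y_i$ in $R$. These are \textbf{mates}, and the mate of $u$
is written $\bar u$. Let $X$ be the set of the $x_i$, and $Y$ the set
of the $y_i$. The \textbf{rim} is $X\cup Y$. As $G$ has a perfect
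matching, at most one arm is a leaf, so $|X|=|Y|\ge2$.

\item $D$ is the set of vertices that meet a monochromatic edge inside
$R$, leaves of $R$ included. It is disjoint from the rim. The vertices
of $D\cup X\cup Y$ are \textbf{terminals}, and the other vertices of
$R$ are \textbf{plain}.

\item Each rim vertex has two neighbors in $H$, its \textbf{outer
neighbors}. It is \textbf{hot} if one of them lies in $D$. A
\textbf{link} is an edge $x_iy_j$ with $i\ne j$, and its ends are
\textbf{linked}. A rim vertex on no link is \textbf{unlinked}.
\end{itemize}

The tight vertices of $\sigma^+$ are the arms and the vertices of
$D\cup X$. Those of $\sigma^-$ are the arms and the vertices of $D\cup
Y$. Plain vertices are loose in both colorings and have degree 3 in
$H$, while terminals have degree at most 2 in $H$. In particular, a
vertex with a plain neighbor is a pivot of neither coloring.

Every claim below holds in all frames. Exchanging the two colors
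exchanges the roles of $X$ and $Y$, and of $\sigma^+$ and $\sigma^-$.
We use this symmetry freely.

Most contradictions will come from the following observation. Given a
valid coloring and a vertex set $S$, an \textbf{exit} is a bichromatic
edge with exactly one end in $S$. We call $S$ \textbf{clean} if
\begin{itemize}
\item no two distinct vertices of $S$ are partners;
\item the exits are pairwise disjoint and meet no leaf;
\item for each exit, the end outside $S$ is loose or has its partner
in $S$.
\end{itemize}
Switching a clean set leaves the coloring valid. As $G$ has no valid
bisection, we obtain:

\begin{observation}\label{obs:clean}
No clean set of $\sigma^+$ has exactly one more blue vertex than red
vertices. No clean set of $\sigma^-$ has exactly one more red vertex
than blue vertices.
\end{observation}

\begin{claim}\label{cl:slide}
If $zz'$ is an edge of $H$ with both ends in $D$, then $a$ is still a
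pivot after $z$ and $z'$ are switched in $\sigma^+$ and $\sigma^-$. In
particular, the two new colorings are valid.
\end{claim}

\begin{proof}
Switching $z$ raises the cost by one, and then switching $z'$ lowers
it by one. So the new colorings $\tilde\sigma^+$ and $\tilde\sigma^-$
have cost $E$, and they are positive and negative, respectively. The
coloring $\tau=(\tilde\sigma^+)^{a,w_1}$ has cost $E+2$, and
$a,w_2,w_3$ are bad in it. The low colorings $\tau^a$ and $\tau^{w_2}$
differ at a single vertex from $\tilde\sigma^+$ and $\tilde\sigma^-$,
respectively. So $\tau$ is mixed, and Claim~\ref{cl:saddle} applies.
\end{proof}

We say that the new frame is obtained by \textbf{sliding} $zz'$. It
has the same rim. The other $H$-neighbors of $z$ and $z'$ belong to
its set $D$, and only they can enter $D$. Only the partners of $z$ and
$z'$ can leave $D$.

\begin{claim}\label{cl:hot}
A hot vertex of $Y$ is a pivot of $\sigma^+$, and a hot vertex of $X$
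is a pivot of $\sigma^-$. Each outer neighbor of a hot vertex either
lies in $D$, or is linked to it and is not hot.
\end{claim}

\begin{proof}
Let $y_1$ have outer neighbors $b\in D$ and $b'$. The other
$H$-neighbor of $b$, if there is one, is not in $D$, since otherwise a
slide would put $y_1$ in $D$. Being red, that neighbor is loose in
$\sigma^+$. If $b'$ is plain, or is $x_1$, or is the partner of $b$,
then $\{w_1,y_1,b\}$ is clean in $\sigma^+$, contrary to
Observation~\ref{obs:clean}. So $b'$ lies in $D$ or is linked to
$y_1$, and it is not adjacent to $b$.

Suppose that $b'=x_2$ is hot, with outer neighbor $c\in D$. Starting
from $\sigma^-$, switch $y_1,b,x_2,c,w_2$ in turn. The costs are
$E+1$, $E$, $E+1$, $E$, $E-1$. The same costs occur when we start from
$\sigma^+$ and switch $x_2,c,y_1,b,w_1$. The two resulting colorings
differ only at $w_3$ and $a$, and switching $w_3$ in the first one
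gives cost $E$. This contradicts Observation~\ref{obs:low}.

So, whether $b'$ is in $D$ or in $X$, its other $H$-neighbor is not in
$D$, and hence is loose in $\sigma^+$. It follows that $y_1$ is a
pivot of $\sigma^+$, with arms $w_1,b,b'$.
\end{proof}

\begin{claim}\label{cl:link}
Every link has exactly one hot end.
\end{claim}

\begin{proof}
By Claim~\ref{cl:hot}, it has at most one. Suppose that the link
$y_1x_2$ has none. Then $\{w_1,y_1,x_2\}$ is clean in $\sigma^+$
unless $y_1$ is also linked to $x_3$. By symmetry, both ends of a link
without a hot end lie on two links.

All links belong to the hexagon $x_1y_2x_3y_1x_2y_3$. If all six were
present, $G$ would be the Petersen graph. So our link lies on a
maximal path of links with at least four vertices. The first link of
this path has a hot end. A vertex on two links is not hot, so after
relabeling the path starts with $y_1x_3y_2$, where $y_1$ is hot and
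$y_2$ is linked to $x_1$.

Let $b\in D$ be the other outer neighbor of $y_1$, and consider
$S=\{b,y_1,x_3,w_3,y_2\}$ in $\sigma^-$. Its exits are $w_3a$,
$y_2x_1$ and, unless $b$ is a leaf, an edge from $b$ to a red vertex
outside $D$. That vertex is plain or is $y_3$, the partner of $w_3$.
So $S$ is clean. It has three red and two blue vertices, a
contradiction.
\end{proof}

The next two claims show that the plain outer neighbors of unlinked
rim vertices are pivots as well.

\begin{claim}\label{cl:step}
Let $v$ be a plain outer neighbor of an unlinked rim vertex $u$. Then
either $v$ is a pivot of the coloring in which $u$ is tight, or $u$ is
the only terminal adjacent to $v$.
\end{claim}

\begin{proof}
Let $u=y_1$. By Claim~\ref{cl:hot}, a rim vertex with a plain neighbor
is not hot. So the other outer neighbor $p$ of $u$ is plain or is
$x_1$. Let $z\ne u$ be a terminal adjacent to $v$, and let $z'$ be its
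other $H$-neighbor, if there is one.

We show that $z'\notin D$. If $z\in Y$, this holds because $z$ is not
hot. If $z$ and $z'$ are both in $D$, slide $zz'$. Then $v$ enters
$D$, so $u$ becomes hot, and Claim~\ref{cl:hot} forces $p$ to enter
$D$ too. But $p$ is blue, and $v$ is the only blue vertex that enters
$D$. So $z'\notin D$, and $z'$ is loose in $\sigma^-$.

Let $s$ be the third neighbor of $v$. If $s$ is plain or is the
partner of $z$, then $\{u,v,z\}$ is clean in $\sigma^-$, which is
impossible. (Here $p\ne z'$, as there is no 4-cycle.) So $s$ is a
terminal not adjacent to $z$. The previous paragraph applies to $s$
also, and $v$ is a pivot of $\sigma^-$.
\end{proof}

When the second alternative of Claim~\ref{cl:step} holds, we call the
edge $uv$ \textbf{open}.

\begin{claim}\label{cl:open}
There is no open edge. Thus every plain outer neighbor of an unlinked
rim vertex is a pivot.
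\end{claim}

\begin{proof}
Let $uv$ be open, and let $p$ be the other outer neighbor of $u$. As
$u$ is neither hot nor linked, $p$ is $\bar u$ or is plain. The edge
$uv$ has \emph{type 1} if $p=\bar u$ or $up$ is open. Otherwise $p$ is
a plain pivot, and $uv$ has \emph{type 2}. Claims~\ref{cl:hot},
\ref{cl:link} and~\ref{cl:step} give:
\begin{quote}
$(*)$ If a rim vertex is not hot and neither of its outer neighbors is
a pivot, then it is unlinked and lies on an open edge of type~1.
\end{quote}
For type 1, let $F=\emptyset$. For type 2, let $F$ be the set of
vertices beyond the arms of $p$ other than $u$. Then $|F|\le 2$, and
the vertices of $F$ have the color of $p$ and $v$. In the frame of the
pivot $p$, the vertices beyond the arms are those of $F\cup\{v\}$.

A \emph{route} from $uv$ is a path $v_0v_1\cdots v_k$ in $H$, with
$v_0=u$ and $v_1=v$, such that $v_1,\dots,v_k$ are plain and not in
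$F$, and $v_k$ is adjacent to a terminal other than $u$ and $\bar u$.

We exclude type $t=1$ first and type $t=2$ afterwards, each in two
steps. So when $t=2$ we may assume that no frame has an open edge of
type 1.

\medskip
\noindent\emph{Step 1: every open edge of type $t$ has a route.}

Suppose that $uv$ has none, where $u=x_1$. Let $Q$ be the vertex set
of the component containing $v$ of the graph induced by the plain
vertices outside $F$. As $uv$ is open, $|Q|\ge 3$. Every edge leaving
$Q$ ends at the blue vertex $u$ or in the red set $Z=F\cup\{y_1\}$.
Let $\alpha$ and $\beta$ be the numbers of edges of these two kinds,
and let $\delta$ be the number of blue vertices of $Q$ minus the
number of red ones. Counting the edges inside $Q$ from each side gives
\[
3\delta=\beta-\alpha .
\]

Let $t=1$. Then $\alpha\in\{1,2\}$ and $\beta\le2$, so $\alpha=\beta$
and $\delta=0$. If $\alpha=2$ or $p=y_1$, then $aw_1$ is a bridge,
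contrary to Lemma~\ref{lem:bridge}. Otherwise $Q\cup\{u\}$ is clean in
$\sigma^+$, contrary to Observation~\ref{obs:clean}.

Let $t=2$. Then $\alpha=1$, and each vertex of $Z$ has at most two
neighbors in $Q$, so $\beta\in\{1,4\}$. If $\beta=1$, then $\delta=0$
and $Q\cup\{u\}$ is again clean in $\sigma^+$. So $\beta=4$ and
$\delta=1$, and some $s\in Z$ has two neighbors in $Q$.

Consider any such $s$. Every vertex of $Q$ has a plain neighbor, so
$(*)$ shows that $s\ne y_1$. Hence $s$ is a rim vertex of the frame
$(\sigma^+,p)$, and both its outer neighbors are plain in that frame.
By $(*)$, one of them, say $f$, is a pivot of one of the colorings of
that frame. The neighbors of $f$ lie in $Q\cup Z$ and are terminals of
that frame. So they are $v$ and the two vertices of $F$.

As there is no 4-cycle, only one vertex has this neighborhood.
Therefore the two edges between $Q\setminus\{f\}$ and $Z$ have
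distinct ends in $Z$. The set $S=(Q\cup\{u\})\setminus\{f\}$ has one
more blue vertex than red vertices. Its exits in $\sigma^+$ are $up$,
$vf$ and these two edges. So $S$ is clean unless the two edges have a
common end $h\in Q$. In that case $h$ has a neighbor in $F$, so its
third neighbor $h'$ is not $v$, or there would be a 4-cycle through
$f$. Now $(S\cup\{w_1\})\setminus\{h\}$ is clean in $\sigma^-$, with
exits $w_1a$, $up$, $vf$ and $h'h$. It has one more red vertex than
blue vertices, a contradiction.

\medskip
\noindent\emph{Step 2: no open edge of type $t$ has a route.}

Otherwise, choose a shortest route $v_0\cdots v_k$ over all frames and
all open edges of type $t$. Then $k\ge2$. Let $z=v_{k+1}$ be a
terminal other than $u$ and $\bar u$ adjacent to $v_k$. If $t=2$, no
arm of $p$ other than $u$ is adjacent to any of $v_1,\dots,v_k$. In
particular, $z$ is not an arm of $p$.

By minimality, $v_0\cdots v_{k+1}$ is an induced path of $H$. (A chord
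$uv_j$ would make $up$ open, with a shorter route of type 1.) Let
$s_j$ be the $H$-neighbor of $v_j$ off this path. Thus $s_0=p$, and
$s_{k+1}$ exists unless $z$ is a leaf. By minimality again, each of
$s_0,\dots,s_{k-1}$ is plain or is $\bar u$. We may assume that $z$ is
blue, and we now allow $u$ to have either color.

\smallskip
(i) \emph{If $y$ is a terminal adjacent to $v_k$, then no $H$-neighbor
of $y$ is in $D$.} For a rim vertex $y$ this follows from
Claim~\ref{cl:hot}. Suppose that $y\in D$ has an $H$-neighbor $y'\in
D$, and slide $yy'$. Then $v_k$ enters $D$. By minimality $y'$ is
adjacent to none of $v_1,\dots,v_{k-1}$, so these stay plain. Hence
$u$ does not become hot, and $p$ is still plain or $\bar u$.

At most one vertex of each color enters $D$, and at most one of each
color leaves it. So the number of terminals adjacent to a plain outer
neighbor of $u$ changes by at most one. By Claim~\ref{cl:step} this
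number is 1 or 3 in both frames, so it does not change. Thus $uv_1$ is
still open of type $t$, and $v_0\cdots v_{k-1}$ is a shorter route, a
contradiction.

\smallskip
(ii) \emph{The vertex $s_k$ is plain or is the partner of $z$.}
Otherwise, by (i) and the absence of 4-cycles, $\{z,v_k,s_k\}$ is
clean in $\sigma^+$.

\smallskip
(iii) \emph{The vertices $s_0,\dots,s_{k+1}$ are distinct.} Suppose
that $s=s_i=s_j$ with $i<j$. As $H$ is bipartite and has no 4-cycle,
$j\ge i+4$. So $s$ is plain or is $\bar u$.

Suppose that $s$ is plain and not in $F$. If $i\ge1$, replacing
$v_{i+1},\dots,v_{j-1}$ by $s$ shortens the route. If $i=0$, then
$s=p$ is adjacent to $v_j$, which is plain or is $z$. So $p$ is not a
pivot, $t=1$, the edge $up$ is open, and $j\le k$. Then $upv_j\cdots
v_k$ is a shorter route of type 1.

Suppose that $s=\bar u$. Its outer neighbor $v_i$ is plain or is its
mate, so $s$ is not hot. Both $v_i$ and $v_j$ have plain neighbors, so
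$(*)$ applies to $s$. This is a contradiction if $t=2$. If $t=1$, then
$v_j\ne z$ because $s$ is neither hot nor linked, and $sv_j\cdots v_k$
is a shorter route of type 1.

Finally, suppose that $s$ is plain and in $F$. Then $t=2$ and $i$ is
even, and $i\ge2$ because $s\ne p$. In the frame of the pivot $p$, the
vertices $v_2,\dots,v_k$ are plain, and $s$ is a rim vertex with outer
neighbors $v_i$ and $v_j$. So in that frame $s$ is not hot, and $v_i$
and $v_j$ have plain neighbors. Now $(*)$ gives an open edge of type
1, a contradiction.

\smallskip
Let $S$ consist of $v_0,\dots,v_{k+1}$, together with the arm $w$
adjacent to $u$ if $u\in Y$. In $\sigma^+$ this is the vertex set of
an alternately colored path with blue ends. The ends are its only
tight vertices, and they are not partners because $z\ne\bar u$. The
exits are the edges $v_js_j$, and also $wa$ if $u\in Y$. They are
disjoint by (iii). The vertex $\bar u$ is loose if $u\in X$, and is
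the partner of $w$ if $u\in Y$. The vertex $s_{k+1}$ is red and not in
$D$ by (i), so it is loose. With (ii), this shows that $S$ is clean,
contrary to Observation~\ref{obs:clean}.
\end{proof}

We next show that a hot vertex decides which of the two colorings has
the nearby pivots.

\begin{claim}\label{cl:near}
Let $y_1$ be hot. Let $q$ be a pivot of $\sigma^-$ which is $x_2$,
$x_3$, or a plain neighbor of $y_2$ or $y_3$. Then, after possibly
exchanging the indices 2 and 3:
\begin{enumerate}[\rm (i)]
\item $y_1x_2$ and $y_2x_3$ are links, and $x_3$ is hot;
\item either $q=x_3$, or $q$ is adjacent both to $y_3$ and to the
neighbor of $x_3$ in $D$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $b\in D$ be an outer neighbor of $y_1$. The arms of $q$ are red in
$\sigma^-$, and their blue neighbors are loose. So $y_1$ is not an arm
of $q$. Nor is $w_1$, since $q\notin\{a,x_1\}$. We can therefore slide
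$y_1b$ in the frame $(\sigma^-,q)$. This gives a valid coloring
$\sigma_1=(\sigma^-)^{y_1,b}$ with pivot $q$.

By Claim~\ref{cl:hot}, the other outer neighbor of $y_1$ is not
adjacent to $b$. If it were in $D$, it would be bad in $\sigma_1$. So
it is linked to $y_1$, and we may assume that it is $x_2$. In
$\sigma_1$, the vertices $x_2$ and $w_2$ are tight, while $a$ and
$w_1$ are loose.

Suppose first that $y_2$ is an arm of $q$. Its partner $w_2$ is then a
rim vertex of the frame $(\sigma_1,q)$, and is hot there because of
$x_2$. The other outer neighbor of $w_2$ is $a$, which is loose. By
Claim~\ref{cl:hot}, $a$ lies beyond an arm of $q$. That arm is neither
the loose vertex $w_1$ nor the rim vertex $w_2$. So it is $w_3$, and
$q=x_3$. Thus $y_2x_3$ is a link of the original frame. Its end $y_2$
is an arm of $q$ in $\sigma^-$, so it is not hot, and $x_3$ is hot by
Claim~\ref{cl:link}.

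Suppose now that $y_2$ is not an arm of $q$. Neither is $w_2$, since
$q\ne a$ and $x_2$ is tight in $\sigma_1$. So we can slide $x_2w_2$ in
the frame $(\sigma_1,q)$, obtaining a coloring $\sigma_2$ with pivot
$q$. In $\sigma_2$ the vertex $a$ is tight, so $w_3$ is not an arm of
$q$, and $q\ne x_3$. Hence $q$ is a plain vertex of the original frame
and $y_3$ is one of its arms.

The partner $w_3$ of $y_3$ is hot in the frame $(\sigma_2,q)$ because
of $a$. Its other outer neighbor $x_3$ is loose in $\sigma_2$. By
Claim~\ref{cl:hot}, $x_3$ lies beyond an arm $c\ne y_3$ of $q$. This
arm is a red terminal of the original frame other than $y_1$ and
$y_2$, so $c\in D$. Therefore $x_3$ is hot, and so it is a pivot of
$\sigma^-$. The argument of this proof now applies with $x_3$ in place
of $q$. For that pivot only the first case is possible, so $y_2x_3$ is
a link.
\end{proof}

\begin{claim}\label{cl:mates}
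If two mates are both hot, then both are unlinked.
\end{claim}

\begin{proof}
Suppose that $x_1$ and $y_1$ are hot, with outer neighbors $c\in D$
and $b\in D$ respectively, and that $x_1y_2$ is a link. Then $y_2$ is
not hot.

In the frame $(\sigma^+,y_1)$, the vertex $x_1$ is the partner of the
arm $w_1$, and it is hot because of $c$. Its other outer neighbor
$y_2$ is loose in $\sigma^+$. By Claim~\ref{cl:hot}, $y_2$ lies beyond
an arm of $y_1$. This arm is not $w_1$, and it is not in $D$ because
$y_2$ is not hot. So it is $x_2$ or $x_3$. If it were $x_3$, the link
$x_3y_2$ would have no hot end. Hence $G$ contains the path
$y_1x_2y_2x_1$.

Suppose that $w_3$ is not a leaf. The vertices $x_3$ and $y_3$ are
unlinked, as all outer neighbors of $x_1,y_1,x_2,y_2$ are now known.
If $y_3$ is not hot, it has a plain outer neighbor, which is a pivot
of $\sigma^-$ by Claim~\ref{cl:open}. Claim~\ref{cl:near} then gives a
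link $y_2x_3$, which is absurd. So $y_3$ is hot, and by symmetry so is
$x_3$. But then Claim~\ref{cl:near} with $q=x_3$ gives the same link.

So $w_3$ is a leaf. In the frame $(\sigma^+,y_1)$, the mates $x_1$ and
$a$ are both hot, the latter because of $w_3$. Moreover $x_1$ is
linked to $y_2$, which lies beyond the arm $x_2$. The argument above,
applied to this frame, shows that the third arm $b$ is a leaf. By
symmetry $c$ is a leaf. Now $G-\{a,x_1,y_1\}$ has five odd components:
the vertices $w_1,w_3,b,c$ and the triangle $w_2x_2y_2$. So $G$ has no
perfect matching, a contradiction.
\end{proof}

\begin{claim}\label{cl:side}
If some vertex of $Y$ is hot, then every vertex of $Y$ is hot and no
vertex of $X$ is hot.
\end{claim}

\begin{proof}
Let $y_1$ be hot. We first show that there is no pivot $q$ as in
Claim~\ref{cl:near}. Otherwise $y_1x_2$ and $y_2x_3$ are links and
$x_3$ is hot. By Claim~\ref{cl:mates}, neither $x_1$ nor $y_3$ is hot.
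Also $x_2$ is not hot, so $y_3$ is unlinked by Claim~\ref{cl:link}.
The hot vertex $x_3$ is not adjacent to its mate $y_3$. Hence both
outer neighbors of $y_3$ are plain, and they are pivots of $\sigma^-$
by Claim~\ref{cl:open}. By Claim~\ref{cl:near}(ii), both are adjacent
to the neighbor of $x_3$ in $D$. This is a 4-cycle, a contradiction.

Consequently, for $j\ne1$, the vertex $x_j$ is not hot. Suppose that
$y_j$ is not hot. If it is unlinked, it has a plain outer neighbor,
which would be a pivot $q$ as above. So it is linked to a hot vertex,
which can only be $x_1$. This contradicts Claim~\ref{cl:mates}. Hence
all vertices of $Y$ are hot. Since $|Y|\ge2$, we can repeat the
argument with another vertex of $Y$ in place of $y_1$, and find that
$x_1$ is not hot either.
\end{proof}

\begin{claim}\label{cl:spread}
Suppose that both outer neighbors $p,p'$ of $x_i$ are plain. Then $p$
is a pivot of $\sigma^+$, and the frame $(\sigma^+,p)$ has a hot red
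vertex.
\end{claim}

\begin{proof}
By Claim~\ref{cl:open}, $p$ and $p'$ are pivots of $\sigma^+$. In the
frame $(\sigma^+,p)$, the vertex $p'$ is a red rim vertex, and both
its outer neighbors are tight in $\sigma^+$. So it is hot or linked.
If it is not hot, it is linked to a hot blue vertex. By
Claim~\ref{cl:side}, all blue rim vertices of that frame are then hot.
One of them is $w_i$, the partner of the arm $x_i$. But the outer
neighbors $a$ and $y_i$ of $w_i$ are loose in $\sigma^+$, a
contradiction.
\end{proof}

\medskip

It remains to follow the pivots through the whole graph.

\begin{proof}[Proof of Theorem~\ref{th:four}]
Suppose first that some frame has a hot vertex, which we may assume to
be red. Fix the coloring $\sigma^+$ of that frame. Let $A$ be the
non-empty set of pivots $a$ of $\sigma^+$ for which the frame
$(\sigma^+,a)$ has a hot red vertex. Let $W$ be the set of their arms.
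Take $a\in A$ and an arm $w_i$ of $a$ that is not a leaf. By
Claim~\ref{cl:side}, all vertices of $Y$ are hot and none of $X$ is.

We show that $y_i\in A$. It is a pivot of $\sigma^+$ by
Claim~\ref{cl:hot}. In its frame, $a$ is a red rim vertex whose outer
neighbors are the two arms $w_j$ with $j\ne i$, both tight. Such a
$w_j$ is a rim vertex of that frame only if $x_j$ is linked to $y_i$.
Being hot, $y_i$ lies on at most one link. So $a$ is hot in that
frame, as required.

We show that $x_i\in W$. If $x_i$ is linked, it is adjacent to a
vertex of $Y\subseteq A$. Otherwise both its outer neighbors are
plain, since $x_i$ is not hot and the hot vertex $y_i$ is not adjacent
to its mate. Then $x_i$ has a neighbor in $A$ by
Claim~\ref{cl:spread}.

So no edge leaves $A\cup W$. As $G$ is connected, $A$ is the red class
of $\sigma^+$ and $W$ is the blue class, and $|W|=|A|+2$. Let $\ell$
be the number of leaves. Counting the edges between $A$ and $W$ gives
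$3|A|=2|W|-\ell$, that is,
\[
|A|+\ell=4 .
\]
For $a\in A$, the set $A$ contains $\{a\}\cup Y$, so $|A|\ge3$ and
$\ell\le1$. Hence some $a\in A$ has no leaf among its arms. This gives
$|A|=4$, so $G$ has ten vertices: $a$, its three arms and its six rim
vertices. Then $D=\emptyset$ in the frame of $a$, and no vertex is
hot, contrary to $a\in A$.

\smallskip
So no frame has a hot vertex. By Claim~\ref{cl:link}, no frame has a
link. By Claim~\ref{cl:spread}, any two mates are adjacent, and by
Claim~\ref{cl:open} their other outer neighbors are pivots. Let $P$ be
the set of the pivots of all frames. We have just seen that each
neighbor of a vertex of $P$ is a leaf, or lies on a triangle whose
three leaving edges all end in $P$. A pivot is not a leaf and lies on
no triangle. Since $G$ is connected, $P$ is an independent set and
$G-P$ consists of $\ell$ leaves and $r$ triangles, where
$3|P|=3r+\ell$. These components are odd and $G$ has a perfect
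matching, so $r+\ell\le|P|$. Hence $\ell=0$.

Contracting the triangles now gives a bipartite cubic multigraph,
which is 3-edge-colorable by K\H{o}nig's theorem. A 3-edge-coloring
extends over the triangles to $G$. As in \cite{bl}, two of its color
classes form a 2-factor with even cycles, and coloring the vertices of
these cycles alternately gives a valid bisection of $G$. This final
contradiction proves (A), and with it the theorem.
\end{proof}

We do not attempt to characterize the connected cubic graphs without a
perfect matching that have no 4-weak bisection. By
Theorem~\ref{th:five}, each of them misses such a bisection by a
single monochromatic path on three vertices.

\begin{thebibliography}{99}

\bibitem{aglm1} M. Abreu, J. Goedgebeur, D. Labbate and
G. Mazzuoccolo, A note on 2-bisections of claw-free cubic graphs,
\emph{Discrete Appl. Math.} \textbf{244} (2018), 214--217.

\bibitem{aglm2} M. Abreu, J. Goedgebeur, D. Labbate and
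G. Mazzuoccolo, Colourings of cubic graphs inducing isomorphic
monochromatic subgraphs, \emph{J. Graph Theory} \textbf{92} (2019),
415--444.

\bibitem{bl} A. Ban and N. Linial, Internal partitions of regular
graphs, \emph{J. Graph Theory} \textbf{83} (2016), 5--18.

\bibitem{dps} S. Das, A. Pokrovskiy and B. Sudakov, Isomorphic
bisections of cubic graphs, \emph{J. Combin. Theory Ser. B}
\textbf{151} (2021), 465--481.

\bibitem{dn} M. DeVos and K. Nurse, On the Ban--Linial Conjecture,
arXiv:2512.18913 (2025).

\bibitem{emt} L. Esperet, G. Mazzuoccolo and M. Tarsi, Flows and
bisections in cubic graphs, \emph{J. Graph Theory} \textbf{86} (2017),
149--158.

\bibitem{hlm} R.-X. Hao, Y. Luo and E. M\'a\v{c}ajov\'a,
2-quasi-bisections of subcubic graphs, arXiv:2612.10042 (2026).

\bibitem{lhll} X. Li, R.-X. Hao, Y. Luo and S. Liu, Ban--Linial's
Conjecture and Halin snarks, \emph{J. Graph Theory} \textbf{113}
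(2026), 527--537.

\bibitem{lhlz} S. Liu, R.-X. Hao, R. Luo and C.-Q. Zhang, A note on
2-quasi-bisection of cubic graphs with oddness 2, \emph{Discrete
Math.} \textbf{349} (2026), 114939.

\bibitem{ms} A. Mamleev and D. Shapko, Every cubic graph admits a
2-quasi-bisection, arXiv:2611.41176 (2026).

\bibitem{pet} J. Petersen, Die Theorie der regul\"aren Graphs,
\emph{Acta Math.} \textbf{15} (1891), 193--220.

\bibitem{thlz} X. Tang, R.-X. Hao, Y. Luo and C.-Q. Zhang,
Quasi-bisections of cubic graphs with tree and circuit decompositions,
arXiv:2611.23885 (2026).

\bibitem{zer} J. P. Zerafa, Ban--Linial's Conjecture and treelike
snarks, \emph{J. Graph Theory} \textbf{101} (2022), 511--520.

\end{thebibliography}

\end{document}
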